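# A Sharp Convergence Threshold for AdamW on Convex Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** AdamW is a standard optimizer for large neural networks, but at fixed weight decay it has not been known when it converges, even for a convex objective with exact gradients. We study this question for the bias-corrected continuous-time system with memory rates $a,b$, offset $\varepsilon$ and decay $\lambda$. If the objective is convex and $L$-smooth with $L<16\varepsilon a(a+\lambda)/b$, every trajectory converges exponentially to a unique equilibrium. The decay need not be small, and the Hessian may be arbitrarily degenerate. The same argument gives global linear convergence of the full-batch algorithm under an explicit step-size condition. A bound on $L$ is always needed: for every choice of the four parameters, there is a smooth strongly convex objective on which an open set of initial positions is attracted to a periodic orbit. When $\lambda\le b\le4a$, the threshold is optimal up to an absolute factor, and its constant $16$ is optimal as $b/a\to0$.

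## 1 Introduction

Adam (Kingma & Ba, 2015) divides an average of past gradients by the square root of an average of their squares. AdamW (Loshchilov & Hutter, 2019) adds a decay term that bypasses this normalization. Without decay, continuous-time Adam dissipates an energy whenever its memory rates satisfy $b\le4a$, regardless of the curvature of the objective (Barakat & Bianchi, 2021). With decay, that energy is no longer monotone.

Three recent works describe what remains. Xie & Li (2024) identify the limit of full-batch AdamW, assuming that a limit exists. Su, Chen & Liu (2026) give local stability criteria, exhibit unstable equilibria, and prove convergence for a modified optimizer. Wang & Ning (2026a) prove convergence of the continuous-time system for sufficiently small decay, when second moments are positive and critical points are isolated with Hessian nullity at most one. None of these settles the following question.

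> *For which hyperparameters does unmodified AdamW converge on every smooth convex objective, from every initial position?*

For the continuous-time system we show that no choice works for all smoothness constants. We also locate the smoothness at which the guarantee ends.

### 1.1 Main contributions

**Global convergence at any decay.** Theorem 1 proves exponential convergence when $L<16\varepsilon a(a+\lambda)/b$. It requires no coercivity, strong convexity or a priori boundedness. It also allows gradient noise of constant variance, whose standard deviation can then take the place of $\varepsilon$.

**The discrete algorithm.** Theorem 2 gives the corresponding result for full-batch AdamW. With the usual memory factors $(0.9,0.999)$ or $(0.9,0.95)$, a constant step $\eta\le\varepsilon/L$ with $\eta\lambda<1$ gives linear convergence. For regular vanishing step sizes, no restriction on $L$ or on the memory factors remains.

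**Attracting cycles for all hyperparameters.** Theorem 3 constructs, for any $a,b,\varepsilon,\lambda>0$, a strongly convex objective with an attracting periodic orbit. The gradients are exact and time is continuous, so neither noise nor discretization causes the motion.

**Sharpness.** Theorem 4 constructs periodic motion just above the threshold of Theorem 1 when $\lambda\le b\ll a$. This is the ordering of the rates under default hyperparameters.

| Smoothness of the convex objective | Long-time conclusion |
|---|---|
| $L<16\,\varepsilon a(a+\lambda)/b$, any parameters | Every trajectory converges exponentially. |
| $L>(16+o(1))\,\varepsilon a(a+\lambda)/b$, with $\lambda\le b$ and $b/a\to0$ | A trajectory can approach a cycle. |
| $L$ sufficiently large, any parameters | An open set of initial positions can lead to a cycle. |

**Proof strategy.** For convergence, we regard the first moment as a variable of the Fenchel dual problem and build a Lyapunov function from three nonnegative gaps. For nonconvergence, we prescribe a periodic gradient in each coordinate, compute the resulting position, and find a convex function interpolating the two. Using many time translates of each signal reduces interpolation to the positivity of one function on the circle. It also reduces stability to the location of the zeros of one analytic function.

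### 1.2 Relation to previous work

**AdamW at fixed decay.** Our system and its well-posedness come from Wang & Ning (2026a). Their nonconvergent example uses a degenerate Hessian and a specially chosen state-dependent variance. Their convergence theory, continued stochastically in Wang & Ning (2026b), covers nonconvex objectives but needs small decay and excludes exact gradients. For the results of Su, Chen & Liu (2026) we follow the account in Wang & Ning (2026a, Appendix A), where the nonconvergent trajectories are described as numerical. To our knowledge, Theorems 1 and 2 are the first global convergence results for unmodified AdamW on convex objectives at arbitrary fixed decay.

**Other convergence and nonconvergence results.** Zhou et al. (2024) use a vanishing decay, and Li, Dong & Lin (2025) obtain finite-horizon bounds for small decay. Dimitrieski et al. (2026) prove global stability of RMSProp on strongly convex objectives. The counterexamples of Reddi et al. (2018) and Heilman & Mohanty (2026) use losses that change between iterations. The cycles of Bock & Weiß (2019) occur at a finite step size.

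**Lyapunov functions.** A Fenchel–Young gap appears in the Lyapunov function for Lion of Chen et al. (2024), and related duality ideas appear in O'Donoghue & Maddison (2019). The gap for Lion belongs to the regularizer, whereas ours belongs to the loss. We handle the second moment with the tangent majorization familiar from iteratively reweighted least squares (Daubechies et al., 2010).

**Construction of cycles.** We use the convex interpolation inequality of Taylor, Hendrickx & Glineur (2017). For methods that are linear in the gradients, symmetric cycles were built by interpolation by Kharitenko & Scherer (2022) and Goujaud, Taylor & Dieuleveut (2023). Huffman & Cohen (2026) prove sharpness of a memory-rate condition for Adam by choosing an oscillatory periodic trajectory first and a potential afterwards. Our construction follows the same order. The additional work is to obtain convexity, attraction and the exact smoothness threshold for the nonlinear AdamW update.

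## 2 The recursion, the flow and their equilibrium

Throughout, $a,b,\varepsilon,\lambda>0$. Squares, roots and quotients of vectors are taken coordinatewise, and norms are Euclidean.

### 2.1 Objective and second moments

**Assumption 1.** The function $F:\mathbb R^d\to\mathbb R$ is convex, and $\nabla F$ is $L$-Lipschitz. The second-moment field is $S(x)=\nabla F(x)^2+\sigma^2$ for a constant $\sigma\in[0,\infty)^d$.

Exact gradients correspond to $\sigma=0$. We write
$$\bar\varepsilon=\max\{\varepsilon,\tfrac58\min_i\sigma_i\}.$$

### 2.2 Full-batch AdamW

Let $\alpha\in[0,1)$ and $\beta\in(0,1)$ be the memory factors, often called $\beta_1,\beta_2$. With $g_n=\nabla F(x_n)$ and steps $\eta_n>0$, the bias-corrected algorithm is
$$
\begin{gathered}
m_n=\frac{1-\alpha}{1-\alpha^{n+1}}\sum_{j=0}^n\alpha^{n-j}g_j,\qquad
v_n=\frac{1-\beta}{1-\beta^{n+1}}\sum_{j=0}^n\beta^{n-j}g_j^2,\\
x_{n+1}=x_n-\eta_n\Big(\frac{m_n}{\varepsilon+\sqrt{v_n}}+\lambda x_n\Big).
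\end{gathered}\tag{1}
$$

### 2.3 Continuous-time system

The scaling $1-\alpha\sim a\eta$, $1-\beta\sim b\eta$ leads to
$$
\dot x=-\frac m{\varepsilon+\sqrt v}-\lambda x,\qquad
\dot m=\frac a{A(t)}(\nabla F(x)-m),\qquad
\dot v=\frac b{B(t)}(S(x)-v),\tag{2}
$$
where $A(t)=1-e^{-at}$ and $B(t)=1-e^{-bt}$. The state $z=(x,m,v)$ starts at $(x_0,\nabla F(x_0),S(x_0))$. The *autonomous system* is (2) with $A=B=1$.

We use the following facts from Wang & Ning (2026a, Theorem 1 and Appendix B). If $\nabla F$ and $\sqrt S$ are locally Lipschitz and $S\ge(\nabla F)^2$, then (2) has a unique global solution, and
$$
m(t)=\frac a{A(t)}\int_0^te^{-a(t-r)}\nabla F(x(r))\,dr,\qquad
v(t)=\frac b{B(t)}\int_0^te^{-b(t-r)}S(x(r))\,dr.\tag{3}
$$
On a bounded time interval, the update $u=m/(\varepsilon+\sqrt v)$ is bounded independently of the position path. It is also a locally Lipschitz function of that path in the uniform norm. By Gronwall's inequality, solutions therefore depend continuously on $x_0$.

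### 2.4 The equilibrium

Set $\psi(m)=m/(\varepsilon+\sqrt{m^2+\sigma^2})$. Each coordinate of $\psi$ has derivative in $(0,1/\bar\varepsilon]$. The equilibria are the states $(p,\nabla F(p),S(p))$ with
$$\lambda p+\psi(\nabla F(p))=0.\tag{4}$$

Brouwer's theorem on $[-1/\lambda,1/\lambda]^d$ gives a solution of (4). If $p,p'$ are solutions with gradients $g,g'$, then
$$0\le\lambda\langle p-p',g-g'\rangle=-\langle\psi(g)-\psi(g'),g-g'\rangle.$$
Hence $g=g'$ and $p=p'$. For $\sigma=0$, this unique point minimizes the barrier objective identified by Su, Chen & Liu (2026),
$$F(x)-\frac\varepsilon\lambda\sum_i\big(\lambda|x_i|+\log(1-\lambda|x_i|)\big),\qquad\|x\|_\infty<1/\lambda.$$

## 3 Main results on convergence

### 3.1 Global convergence of the flow

The first result holds for every positive decay and every ratio of the memory rates. Its proof is in Appendix A.2.

**Theorem 1 (Global convergence).** *Suppose Assumption 1 holds and*
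$$L<\frac{16\,\bar\varepsilon\,a(a+\lambda)}b.\tag{5}$$
*There is $\nu>0$, depending only on $a,b,\bar\varepsilon,\lambda,L$, such that for every $x_0$ the solution of (2) satisfies*
$$\|z(t)-(p,\nabla F(p),S(p))\|=O(e^{-\nu t}).$$

Thus any fixed smooth convex problem becomes globally convergent once the second-moment memory is long enough. The proof constructs a function $V\ge0$ which, along the autonomous system, satisfies
$$\dot V\le-\Big(\frac{a(a+\lambda)}L-\frac b{16\bar\varepsilon}\Big)\|\nabla F(x)-m\|^2.$$
For $\sigma=0$, the constant comes from $\max_{s>0}s/(4(\varepsilon+s)^2)=1/(16\varepsilon)$.

### 3.2 Global convergence of the algorithm

The Lyapunov function has an exact discrete counterpart, given in Appendix A.3.

**Theorem 2 (Convergence of full-batch AdamW).** *Let $F$ be convex with $L$-Lipschitz gradient, and let $p$ solve (4) with $\sigma=0$. Suppose $\eta_n\to\eta\in[0,1/\lambda)$, $\eta_{n+1}/\eta_n\to1$, and*
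$$\frac{\eta L}\varepsilon\Big((1-\alpha)^2+\frac{\alpha^2}8\log\frac1\beta\Big)<(1-\alpha^2)(1-\alpha+\alpha\eta\lambda).\tag{6}$$
*There is $\nu>0$ such that, for every $x_0$, the iterates (1) satisfy*
$$\|x_n-p\|=O\Big(\exp\Big(-\nu\sum_{j<n}\eta_j\Big)\Big).$$

Condition (6) is automatic when $\eta=0$, so it covers $\eta_n=(n+1)^{-r}$ for $0<r\le1$. For $\alpha=0.9$, it holds if $\eta\le1.88\,\varepsilon/L$ and $\beta=0.999$, or if $\eta\le1.25\,\varepsilon/L$ and $\beta=0.95$. Under the scaling of Section 2.3 it becomes (5).

*Remark (Step size).* A restriction of order $\varepsilon/L$ on constant steps is natural. For $F(x)=Lx^2/2$, the linearized position–momentum recursion at the origin is unstable once $\eta L/\varepsilon>2(1+\alpha)/(1-\alpha)$.

## 4 Beyond the threshold: nonconvergence

In this section $\sigma=0$. A *cycle* is a periodic solution $z_*$ of the autonomous system with nonconstant position. A trajectory is *asymptotic* to it if $z(t)-z_*(t+t_0)\to0$ for some $t_0$.

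**Theorem 3 (Attracting cycles).** *For all $a,b,\varepsilon,\lambda>0$, there are a dimension $d$, a strongly convex $F\in C^\infty(\mathbb R^d)$ with Lipschitz gradient, a cycle $z_*$, and a nonempty open set of initial positions whose trajectories under (2) are asymptotic to $z_*$.*

The proof is in Appendix C. A rapid oscillation of the gradient averages out of $m$ but persists in $v$. If its amplitude changes slowly, it acts as a time-dependent variance and shifts the balance between the update and the decay. The resulting slow motion can supply the energy that sustains the oscillation. The objective must depend on the parameters, since Theorem 1 applies to any fixed $F$ once $b$ is small.

Let $L_*(a,b,\varepsilon,\lambda)$ be the supremum of those $L$ for which (2) converges in every dimension, for every convex $L$-smooth $F$ and every $x_0$. Theorems 1 and 3 give
$$16\,\varepsilon a(a+\lambda)/b\le L_*<\infty.$$
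The next result, proved in Appendix D, matches the lower bound.

**Theorem 4 (Sharp threshold).** *There is an absolute constant $C$ such that, whenever $\lambda\le b\le4a$,*
$$16\le\frac{b\,L_*}{\varepsilon a(a+\lambda)}\le C.$$
*The ratio tends to $16$ as $b/a\to0$, uniformly in $\varepsilon>0$ and $0<\lambda\le b$. The upper bounds are witnessed by strongly convex $C^\infty$ objectives with a trajectory asymptotic to a cycle.*

*Remark (Scope).* We do not bound the dimension of the examples. The cycles near the threshold are not shown to be attracting, and condition (6) is not claimed to be sharp at fixed $\alpha,\beta$.

## Guide to the appendices

- **Appendix A:** The Lyapunov function and the proofs of Theorems 1 and 2.
- **Appendix B:** Turning periodic signals into an objective and a bias-corrected trajectory.
- **Appendix C:** Proof of Theorem 3.
- **Appendix D:** Proof of Theorem 4.

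Positive constants $c,C$ may change from line to line. The notation of Appendix A is local to it.

## A Global convergence

### A.1 Energy estimates

Write $w=v-\sigma^2$, which is the corrected average of the squared gradient. In one coordinate, define
$$
\begin{gathered}
K(w)=\int_0^w\frac{dr}{2(\varepsilon+\sqrt{r+\sigma^2})},\\
W(m,w)=K(w)+K'(w)(m^2-w),\qquad G(m,w)=W(m,w)-K(m^2).
\end{gathered}
$$
Concavity of $K$ gives $G\ge0$. Also $\partial_mW=u$ and $\frac d{dm}K(m^2)=\psi(m)$.

**Lemma A.1 (Second-moment gap).** *We have $|u-\psi(m)|^2\le2G/\bar\varepsilon$. For $w>0$, $g\in\mathbb R$ and $0\le\theta\le1/8$,*
$$\partial_wG\cdot(g^2-w)\le\frac{1+32\theta}{16\bar\varepsilon}(g-m)^2-\theta G.\tag{7}$$

*Proof.* The function $G(\cdot,w)$ is nonnegative, vanishes at $\pm\sqrt w$, and has second derivative at most $1/\bar\varepsilon$. This gives the first claim and the bound
$$G\le(|m|-\sqrt w)^2/(2\bar\varepsilon).\tag{8}$$

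Put $k(w)=-K''(w)=1/(4s(\varepsilon+s)^2)$, where $s=\sqrt{w+\sigma^2}$. Then
$$wk(w)\le\frac s{4(\varepsilon+s)^2}\le\frac1{16\varepsilon},\qquad wk(w)\le\frac{s^2-\sigma^2}{4s^3}\le\frac1{6\sqrt3\,\sigma}.$$
Since $6\sqrt3>10$, we get $wk(w)\le1/(16\bar\varepsilon)$. The left side of (7) is therefore
$$J=k(w)(w-m^2)(g^2-w)=k(w)\big[w(g-m)^2-(mg-w)^2\big]\le\frac{(g-m)^2}{16\bar\varepsilon}.\tag{9}$$

Next we show that
$$G=\int_{m^2}^wk(r)(r-m^2)\,dr\le2k(w)(w-m^2)^2.$$
For $w\le m^2$, this holds because $k$ decreases. For $w>m^2$, use that $r^{3/2}k(r)$ is nondecreasing. Integrating $k(r)\le k(w)(w/r)^{3/2}$ gives $G\le2k(w)w(\sqrt w-|m|)^2$, which suffices.

If $|g-m|\le\frac12\big||m|-\sqrt w\big|$, then $g^2-w$ has the sign of $m^2-w$ and at least a quarter of its size. Hence $J\le-\frac14k(w)(w-m^2)^2\le-G/8$. Otherwise (8) gives $G\le2(g-m)^2/\bar\varepsilon$, and (7) follows from (9). ∎

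From now on $K,W,G$ denote sums over the coordinates. The convex conjugate $F^*$ is $1/L$-strongly convex, and it may take the value $+\infty$. With $m_*=\nabla F(p)$, define
$$
\begin{gathered}
\Gamma(x,m)=F(x)+F^*(m)-\langle m,x\rangle,\qquad y=\lambda x+\psi(m),\\
\Delta(m)=\lambda F^*(m)+K(m^2)-\lambda F^*(m_*)-K(m_*^2).
\end{gathered}
$$
Note that $G+\Delta=\lambda F^*(m)+W$ up to a constant.

**Lemma A.2 (Duality gaps).** *Whenever $F^*(m)<\infty$,*
$$\Gamma\ge\frac{\|m-\nabla F(x)\|^2}{2L},\qquad\frac\lambda{2L}\|m-m_*\|^2\le\Delta\le2\lambda\Gamma+\frac{2L}\lambda\|y\|^2.$$
*Moreover, $\lambda\|x-p\|\le\|y\|+\|m-m_*\|/\bar\varepsilon$.*

*Proof.* The function $\Gamma(x,\cdot)$ has minimum zero at $\nabla F(x)$. Since $p\in\partial F^*(m_*)$, equation (4) shows that $m_*$ minimizes $\Delta$. Strong convexity gives both lower bounds.

The inequality $\Gamma(x,m_*)\ge0$ and convexity of $m\mapsto K(m^2)$ give
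$$\Delta\le\lambda\Gamma+\langle y,m-m_*\rangle\le\lambda\Gamma+\tfrac12\Delta+\tfrac L\lambda\|y\|^2.$$
The last claim follows from $\lambda(x-p)=y-\psi(m)+\psi(m_*)$. ∎

### A.2 Proof of Theorem 1

Write $g=\nabla F(x)$, $e=g-m$, $a_t=a/A(t)$ and $b_t=b/B(t)$. Put $Q=\Gamma+\|e\|^2/(2L)$, so that $Q\ge\|e\|^2/L$.

**Step 1: The conjugate along the trajectory.** The function $\tilde F=F^*-\|\cdot\|^2/(2L)$ is convex and lower semicontinuous. The function $\tilde F(g(t))$ is continuous, because $F^*(g)=\langle g,x\rangle-F(x)$. By (3) and Jensen's inequality,
$$(e^{at}-1)\tilde F(m(t))-\int_0^tae^{ar}\tilde F(g(r))\,dr$$
is finite and nonincreasing. Thus $\frac d{dt}\tilde F(m)\le a_t(\tilde F(g)-\tilde F(m))$. Here and below, differential inequalities hold in the sense of distributions. Adding the derivative of $\|m\|^2/(2L)$ gives
$$\frac d{dt}F^*(m)\le\langle\dot m,x\rangle-a_tQ,\qquad\dot\Gamma\le\langle e,\dot x\rangle-a_tQ.$$
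Since $a_t$ decreases, $\dot m=a_te$ and $\dot x+\lambda x=-u$,
$$\frac d{dt}\big(a_t\Gamma+\lambda F^*(m)\big)\le-\langle\dot m,u\rangle-a_t(a_t+\lambda)Q.$$

**Step 2: Dissipation.** By (3), each $w_i$ is either eventually positive or identically zero. In the second case $g_i=m_i=0$, and the coordinate contributes nothing to $W$. Set
$$V=a_t\Gamma+G+\Delta.$$
The term $\langle u,\dot m\rangle$ in $\dot W$ cancels the one above. For large $t$, inequality (7) gives
$$\dot V\le-\Big(a_t(a_t+\lambda)-\frac{(1+32\theta)b_tL}{16\bar\varepsilon}\Big)Q-\theta b_tG.$$
By (5), we can fix $\theta>0$ so that $\dot V\le-c(Q+G)$ for large $t$.

**Step 3: The rate.** We have $\dot y=-\lambda y+\lambda(\psi(m)-u)+a_t\psi'(m)e$. Lemma A.1 then gives
$$\frac d{dt}\|y\|^2\le-\lambda\|y\|^2+C(Q+G).$$
For small $\delta>0$, the function $U=V+\delta\|y\|^2$ thus satisfies $\dot U\le-c(Q+G+\|y\|^2)$. By Lemma A.2, this implies $\dot U\le-cU$. All constants depend only on $a,b,\bar\varepsilon,\lambda,L$. Lemma A.2 gives exponential convergence of $m$ and $x$, and (3) gives it for $v$. ∎

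### A.3 Proof of Theorem 2

Take $n$ large. Plain symbols refer to step $n$ and primed symbols to step $n+1$. Then
$$m'=\alpha'm+(1-\alpha')g',\qquad v'=\beta'v+(1-\beta')g'^2,$$
where $\alpha'=\alpha(1-\alpha^{n+1})/(1-\alpha^{n+2})\to\alpha$, and likewise $\beta'\to\beta$. Each $m_n$ is a convex combination of gradients, so $F^*(m_n)<\infty$.

**Step 1: The first moment.** Put $e=g'-m$ and $Q=\Gamma(x',m)-\Gamma(x',m')$. Strong convexity of $\Gamma(x',\cdot)$ gives
$$Q\ge(1-\alpha')\Gamma(x',m)+\frac{\alpha'(1-\alpha')}{2L}\|e\|^2.$$
Consequently,
$$Q\ge\frac{1-\alpha'^2}{2L}\|e\|^2,\qquad Q\ge(1-\alpha')\Gamma'.\tag{10}$$
The definition of $\Gamma$ and convexity of $F$ give
$$F^*(m')-F^*(m)=\langle m'-m,x'\rangle-Q,\qquad\Gamma'-\Gamma\le\langle e,x'-x\rangle-Q.$$
Set $c_n=(1-\alpha')(\eta_n^{-1}-\lambda)>0$. Since $(\eta_n^{-1}-\lambda)(x'-x)+\lambda x'=-u$,
$$c_n(\Gamma'-\Gamma)+\lambda(F^*(m')-F^*(m))\le-\langle m'-m,u\rangle-(c_n+\lambda)Q.$$

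**Step 2: The second moment.** As $W$ is quadratic in $m$,
$$W(m',v)-W(m,v)\le\langle u,m'-m\rangle+\frac{(1-\alpha')^2}{2\varepsilon}\|e\|^2.$$
The flow $\dot w=g'^2-w$ carries $v$ to $v'$ in time $\log(1/\beta')$. Integrate (7) along this flow, using $g'-m'=\alpha'e$. Coordinates with $v_i'=0$ have $m_i'=0$ and can be ignored. We obtain
$$\beta'^{-\theta}G'\le G(m',v)+\beta'^{-\theta}\frac{1+32\theta}{16\varepsilon}\alpha'^2\log\frac1{\beta'}\,\|e\|^2.$$
Therefore $V=c_n\Gamma+G+\Delta$ satisfies
$$
\begin{aligned}
V'-V\le{}&(c_{n+1}-c_n)\Gamma'-(c_n+\lambda)Q-(\beta'^{-\theta}-1)G'\\
&+\frac1{2\varepsilon}\Big((1-\alpha')^2+\beta'^{-\theta}(1+32\theta)\frac{\alpha'^2}8\log\frac1{\beta'}\Big)\|e\|^2.
\end{aligned}
$$
The assumptions on the steps give $\eta_n(c_{n+1}-c_n)\to0$ and $\eta_n(c_n+\lambda)\to1-\alpha+\alpha\eta\lambda$. By (6) and (10), for small $\theta>0$ there is $c_*>0$ with
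$$V'-V\le-c_*(Q/\eta_n+2G').$$

**Step 3: The rate.** We have
$$y'=(1-\eta_n\lambda)y+\eta_n\lambda(\psi(m)-u)+\psi(m')-\psi(m).$$
Convexity of the squared norm gives
$$\|y'\|^2\le(1-\eta_n\lambda)\|y\|^2+C(\eta_nG+Q/\eta_n).$$
For small $\delta>0$, the quantity $U=V+c_*G+\delta\|y\|^2$ therefore satisfies
$$U'-U\le-c\,(Q/\eta_n+G'+G+\eta_n\|y\|^2).$$
Lemma A.2 and (10) give $U'\le C(Q/\eta_n+G'+G+\|y\|^2)$. Hence $U'\le U/(1+c\eta_n)$, and Lemma A.2 completes the proof. ∎

## B From periodic signals to trajectories

From here on gradients are exact. Rescale $(t,x,m,v)$ to $(bt,bx,m/\varepsilon,v/\varepsilon^2)$, and replace $F$ by $(b/\varepsilon)F(\cdot/b)$. This changes $(a,b,\varepsilon,\lambda,L)$ to $(a/b,1,1,\lambda/b,L/(b\varepsilon))$. **We therefore assume $b=\varepsilon=1$.**

### B.1 Signals and margins

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Integrals without limits are over $\mathbb T$. Write $h_\tau(t)=h(t+\tau)$ and $E_ch(t)=\int_0^\infty ce^{-cr}h(t-r)\,dr$.

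A *signal* is a smooth nonconstant function $g:\mathbb T\to\mathbb R$. With $h=g$ and $S=g^2$, its *response* is
$$m=E_ah,\quad v=E_1S,\quad D=1+\sqrt v,\quad u=m/D,\quad\dot x+\lambda x=\bar u-u.\tag{11}$$
Here $\bar u$ is the mean of $u$, and $x$ is the periodic solution of mean zero. The definition makes sense for $\lambda\ge0$. For $\lambda>0$, the actual AdamW position is $x-\bar u/\lambda$.

For $0<L\le\infty$, the *margin* of $g$ is
$$\Phi_g(\tau)=\int g\,(x-x_\tau)-\frac1{2L}\int(g_\tau-g)^2.$$
Its *slope* is $\Phi_g'(0)=-\int g\dot x$. For any $C^2$ function $\Phi$ vanishing at zero, we write
$$\Phi^\circ(\tau)=\Phi(\tau)-\Phi'(0)\tau\quad(|\tau|\le\pi),\qquad\text{so that}\qquad|\Phi^\circ(\tau)|\le\tfrac12\|\Phi''\|_\infty\tau^2.$$

For $\lambda>0$, the linear response of the actual position to a perturbation of the input has the form
$$\delta x(t)=\int_0^\infty\mathcal G(t,r)\,\delta g(t-r)\,dr.$$
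The kernel is continuous and periodic in $t$, and $|\mathcal G|\le Ce^{-cr}$. Put $k_g(r)=\int\dot g(t)\mathcal G(t,r)\dot g(t-r)\,dt$. Taking $\delta g=e^{st}\dot g$ gives its Laplace transform,
$$\hat k(s)=-\int\dot h\;R_\lambda\big[a\,u_mR_a\dot h+u_vR_1\dot S\big].\tag{12}$$
Here $u_m=1/D$, $u_v=-m/(2\sqrt vD^2)$, and $R_c=(\partial_t+s+c)^{-1}$ acts on periodic functions. In particular, $\hat k(0)=\int\dot h\dot x$. We work in the half-plane $\operatorname{Re}s\ge-\frac12\min\{a,1,\lambda\}$, where these resolvents are uniformly bounded in the supremum norm.

**Definition.** A *family* is a finite list of signals $g_j$ with weights $c_j>0$. Its functions $\Phi$, $k$ and $\hat k$ are the weighted sums.

- It is *$L$-admissible* if $\Phi(\tau)\ge c\tau^2$ on $[-\pi,\pi]$ and the individual slopes are not all zero.
- It is *stable* if the only zero of $\chi(s)=\hat k(0)-\hat k(s)$ in $\operatorname{Re}s\ge0$ is a simple zero at the origin.

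An admissible family has total slope zero, contains slopes of both signs, and satisfies $\hat k(0)\ge\Phi''(0)>0$. We record two perturbation facts.

*Openness.* The existence of an admissible family is an open condition on $(a,\lambda,1/L)\in(0,\infty)\times[0,\infty)^2$. Indeed, margins vary continuously in $C^2$, and a small change of one weight restores total slope zero.

*Modes.* Let $H(s)=a/((s+a)(s+\lambda))$, and let $n\ge1$ be an integer. For the signal $\theta\cos nt$, the functions $\Phi/(\pi\theta^2)$ and $\hat k/(\pi\theta^2)$ converge as $\theta\to0$ to
$$
\begin{gathered}
-\big(\operatorname{Re}H(in)+1/L\big)(1-\cos n\tau)-\operatorname{Im}H(in)\sin n\tau,\\
-\tfrac12n^2\big(H(s+in)+H(s-in)\big).
\end{gathered}\tag{13}
$$
The first limit holds in $C^2$ and the second uniformly, because $D\to1$ and $u_v$ stays bounded. We call this pair *mode $n$* and allow modes as members of a family. To return to signals, replace each mode by a small sinusoid weighted to have the same slope. This preserves admissibility. It preserves stability by Rouché's theorem, since $\chi(0)=0$ always holds and $\chi(s)\to\hat k(0)>0$ at infinity.

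### B.2 Construction of the objective

**Proposition B.1 (Realization).** *Let $\lambda>0$.*

*(a) If $L<\infty$ and an $L$-admissible family exists, there is a strongly convex $F\in C^\infty(\mathbb R^d)$ with $\nabla^2F\preceq LI$ and a cycle along which every $\partial_iF$ is nonconstant.*

*(b) If a stable $\infty$-admissible family exists, the same holds for some finite $L$. In addition, all Floquet multipliers of the cycle lie in the open unit disc, apart from a simple multiplier $1$.*

*Proof.* **Step 1: Coordinates.** For large $N$, use $\lceil Nc_j\rceil$ equally spaced translates of each $g_j$ as coordinates. Their slopes sum to $O(1)$. The slope of $\theta g_j$ is continuous in $\theta\in(0,1]$ and tends to zero with $\theta$, and both signs occur. We can therefore add $O(1)$ coordinates of the form $\theta g_j$ so that the slopes sum to zero exactly.

Let $g,x:\mathbb T\to\mathbb R^d$ collect the signals and their actual positions. Then $f(t)=\int_0^t\langle g,\dot x\rangle$ is periodic. We claim that, for large $N$, all $t$ and $|\tau|\le\pi$,
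$$f(t+\tau)-f(t)-\langle g(t),x(t+\tau)-x(t)\rangle-\frac{\|g(t+\tau)-g(t)\|^2}{2L}\ge c\tau^2.\tag{14}$$
The contribution of one coordinate, divided by $\tau^2$, is continuous on $\mathbb T\times[-\pi,\pi]$. Its integral over $t$ is $\Phi_{g_j}^\circ(\tau)/\tau^2$. By uniform convergence of Riemann sums, the left side of (14) equals
$$\frac N{2\pi}\big(\Phi(\tau)+o(1)\tau^2\big)+O(\tau^2).$$
This proves (14). If $L=\infty$, then for fixed $N$ the inequality also holds for every sufficiently large finite $L$.

**Step 2: Convex interpolation.** Put $y=x-g/L$ and $\varphi=f-\|g\|^2/(2L)$. Then (14) reads
$$\varphi(t+\tau)-\varphi(t)-\langle g(t),y(t+\tau)-y(t)\rangle\ge c\tau^2.$$
For small $\mu>0$, define the $\mu$-strongly convex function
$$P_0(\xi)=\max_{t\in\mathbb T}\Big[\varphi(t)+\langle g(t),\xi-y(t)\rangle+\frac\mu2\|\xi-y(t)\|^2\Big].$$
At $\xi=y(t)$, the maximum is attained only at $t$ and is nondegenerate. By the implicit function theorem, $P_0$ is smooth on a neighborhood $\mathcal U$ of the curve $y$. On that curve,
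$$\nabla P_0=g,\qquad\nabla^2P_0=\mu I+\frac{(\dot g-\mu\dot y)(\dot g-\mu\dot y)^\top}{\langle\dot g-\mu\dot y,\dot y\rangle}.$$

We smooth $P_0$ elsewhere as in Ghomi (2002). Take $\varrho\in C_c^\infty(\mathcal U)$ equal to one near the curve, and a mollification $P_1$ of $P_0$. If the mollifier is narrow enough, $P=\varrho P_0+(1-\varrho)P_1$ is smooth with $\nabla^2P\succeq\mu I/2$. This holds because $P_1$ is $\mu$-strongly convex and $C^2$-close to $P_0$ on the support of $\varrho$.

Now set
$$F(x)=\min_\xi\big[P(\xi)+\tfrac L2\|x-\xi\|^2\big].$$
At the point $\xi+\nabla P(\xi)/L$, this smooth function has gradient $\nabla P(\xi)$ and Hessian $\nabla^2P(I+\nabla^2P/L)^{-1}$. It is therefore strongly convex and $L$-smooth, and $\nabla F(x(t))=g(t)$. This proves (a).

**Step 3: Stability.** As $\mu\to0$ and $L\to\infty$, the Hessian along the cycle tends uniformly to $\dot g\dot g^\top/\langle\dot g,\dot x\rangle$. Floquet multipliers vary continuously, and the multiplier $1$ persists. It thus suffices to treat the linearized system with this limiting Hessian.

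In that system $\delta g=\phi\,\dot g$, where $\phi=\langle\dot g,\delta x\rangle/\langle\dot g,\dot x\rangle$. A solution of at most linear growth as $t\to-\infty$ is determined by its past input. Hence
$$\phi(t)=\int_0^\infty k_N(t,r)\phi(t-r)\,dr,\qquad k_N(t,r)=\frac{\sum_i\dot g_i(t)\mathcal G_i(t,r)\dot g_i(t-r)}{\langle\dot g(t),\dot x(t)\rangle}.$$
The solution $\dot z_*$ has $\phi\equiv1$, so $\int_0^\infty k_N(t,r)\,dr=1$. Riemann sums give $k_N(t,r)\to k(r)/\hat k(0)$ uniformly in $t$. Also $|k_N|\le Ce^{-cr}$ uniformly in large $N$, since the bounds on $u_m,u_v$ for $\theta g_j$ are uniform in $\theta$.

Suppose the multiplier assertion fails. Then there is a solution, not a multiple of $\dot z_*$, for which $\phi$ on $(-\infty,0]$ is a bounded function plus a multiple of $t$. The function $\psi=\phi-E_1\phi=\frac d{dt}E_1\phi$ is bounded there, and
$$\phi(t)-\phi(t-r)=\psi(t)-\psi(t-r)+\int_0^r\psi(t-r')\,dr'.$$
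Integrating against $k_N(t,r)$ gives
$$\psi(t)+\int_0^\infty l_N(t,r)\psi(t-r)\,dr=0,\qquad l_N(t,r)=-k_N(t,r)+\int_r^\infty k_N(t,r')\,dr'.$$
The kernels $l_N(t,\cdot)$ converge in $L^1$, uniformly in $t$, to a kernel $l$. By stability,
$$1+\hat l(s)=\frac{(1+s)\chi(s)}{s\,\hat k(0)}\ne0\qquad(\operatorname{Re}s\ge0).$$
Under this condition, the Paley–Wiener theorem gives $\delta_0+l$ a convolution inverse of the form $\delta_0+l'$ with $l'\in L^1(0,\infty)$ (Gripenberg et al., 1990, Chapter 2). The limiting operator is therefore invertible on $L^\infty(-\infty,0]$, and so is the operator for large $N$. Thus $\psi=0$, $\phi$ is constant, and the solution is a multiple of $\dot z_*$. This contradiction proves (b). ∎

### B.3 The bias-corrected initial condition

A cycle need not be reachable from the prescribed initial moments. One extra coordinate removes this obstruction at an arbitrarily small cost in $L$.

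**Proposition B.2 (Entry).** *Let $F,L,z_*$ be as in Proposition B.1, and let $L'>L$. There is a strongly convex $\tilde F\in C^\infty(\mathbb R^{d+1})$ with $\nabla^2\tilde F\preceq L'I$ and a trajectory of (2) asymptotic to the cycle $(z_*,0)$. In case (b), this holds for an open set of initial positions.*

*Proof.* **Step 1: A late-time solution.** In the variable $\xi=z-z_*$, equations (2) read $\dot\xi=\mathcal A(t)\xi+r(t,\xi)$, with $\mathcal A$ periodic. Here $r(t,0)=O(e^{-ct})$, and $r(t,\cdot)$ has local Lipschitz constant $O(\|\xi\|+e^{-ct})$.

Choose $\kappa\in(0,c)$ such that no Floquet exponent has real part $-\kappa$. Integrate forward from $T_0$ the Floquet components that decay faster than $e^{-\kappa t}$, and integrate the others backward from infinity. This inverts $\partial_t-\mathcal A$ on the right, boundedly in the norm $\sup_{t\ge T_0}e^{\kappa t}\|\xi(t)\|$ and uniformly in $T_0$. For large $T_0$, the contraction principle gives a solution $\tilde z$ on $[T_0,\infty)$ with $\tilde z-z_*\to0$.

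**Step 2: Matching the moments.** Put $C_T=\int_0^Ta^2e^{(1-2a)r}dr$. Cauchy–Schwarz gives $m_{*,i}^2<C_\infty v_{*,i}$ along the cycle, where $C_\infty=\infty$ is allowed. The inequality is strict because a nonconstant periodic signal is not an exponential. Fix $T>T_0$ so large that, for every $i$,
$$(A(T)\tilde m_i(T))^2<C_T\,B(T)\tilde v_i(T).\tag{15}$$

Consider smooth $g_i:[0,\infty)\to\mathbb R$ that equal $1$ near zero, equal $\partial_iF(\tilde x)$ on $[T,\infty)$, and satisfy
$$\int_0^Tae^{-a(T-r)}g_i(r)\,dr=A(T)\tilde m_i(T).$$
On this affine space, the functional $\int_0^Te^{-(T-r)}g_i^2\,dr$ is unbounded above. By density in $L^2$, its infimum is $(A(T)\tilde m_i(T))^2/C_T$. By (15), it takes the value $B(T)\tilde v_i(T)$.

Choose such $g_i$. Their corrected moments agree with $\tilde m,\tilde v$ on $[T,\infty)$. Solving the linear position equation backward from $\tilde x(T)$ gives a smooth path $x$ on $[0,\infty)$ that equals $\tilde x$ after time $T$.

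**Step 3: A clock coordinate.** Put $\mu=\lambda e^{-\lambda T}/4$. Let $q(t)$ be the trajectory of (2) for the scalar objective $\mu q^2/2$, with $q(0)=R$. Its update is bounded on $[0,T+1]$ uniformly in $R$, so $q/R\to e^{-\lambda t}$ in $C^1$ there as $R\to\infty$. The averages (3) are bounded operators on each $C^j[0,T]$, as the substitution $r=t\theta$ shows. Hence $q$ is smooth on $[0,T]$, and $q/R$ is bounded in $C^2$.

We can thus use $q$ as a time variable. There are smooth $P,X:\mathbb R\to\mathbb R^d$ with
$$P(q(t))=g(t)-\nabla F(x(t)),\qquad X(q(t))=x(t)\qquad(0\le t\le T),$$
such that $P=0$ on $(-\infty,q(T)]$ and the derivatives of order $j\le2$ are $O(R^{-j})$. With a cutoff $\varrho\in C_c^\infty(\mathbb R^d)$ equal to one near the origin, define
$$\tilde F(x,q)=F(x)+\frac\mu2q^2+\varrho(x/\sqrt R)\langle P(q),x\rangle-\int_0^q\langle P'(r),X(r)\rangle\,dr.$$
The last two terms have Hessian $O(R^{-1/2})$. So $\tilde F$ is strongly convex and $L'$-smooth for large $R$. Along $(x(t),q(t))$ with $t\le T+1$, its gradient is $(g(t),\mu q(t))$. By uniqueness, this path is the trajectory from $(x(0),R)$.

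**Step 4: Long-time behavior.** At time $T+1$ the trajectory lies in the open region $\{|q|<q(T),\ |m_q|<2\mu R\}$. In this region the clock decouples from the other coordinates. The region is forward invariant, since $2\mu R<\lambda q(T)$ for large $R$. Inside it, $\limsup|q|\le(\mu/\lambda)\limsup|q|$, so the clock and its moments tend to zero. The other coordinates follow $\tilde z$.

In case (b), adjoin $e^{-at}$ and $e^{-t}$ as variables to make the equations for $F$ autonomous. The additional multipliers lie in the open unit disc. A periodic orbit whose multipliers all lie there, apart from a simple $1$, has an open basin in which solutions converge with asymptotic phase (Hartman, 1964, Chapter IX). Continuous dependence on the initial position completes the proof. ∎

## C Attracting cycles

### C.1 Relaxed signals

A *relaxed signal* is a pair $(h,\sigma)$ of smooth functions on $\mathbb T$ with $\sigma>0$. Its response and its transform $\hat k$ are given by (11) and (12) with $S=h^2+\sigma^2$. Its margin is $\Psi(\tau)=\int h(x-x_\tau)$. We also allow $a=\infty$, meaning $m=h$.

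For a large integer $\omega$, its *lift* is the signal
$$g=h+\sqrt2\,\sigma\cos\omega t,\qquad\text{with}\qquad g^2=S+2\sqrt2\,h\sigma\cos\omega t+\sigma^2\cos2\omega t.\tag{16}$$

**Lemma C.1 (Slow signals).** *Let $0<a\le\infty$ and $\lambda\ge0$. There are $I>0$ and relaxed signals, depending smoothly on $\vartheta\in\mathbb T$, with margins*
$$\Psi_\vartheta(\tau)=I\,[\cos\vartheta\,(1-\cos\tau)+\sin\vartheta\sin\tau].$$
*If $a<\infty$ and $\lambda>0$, the one with $\vartheta=0$ can be taken stable.*

*Proof.* For small $\delta>0$, prescribe
$$h=\tfrac12+\delta^2\cos t,\qquad x=\delta\cos(t+\vartheta),\qquad u=\tfrac14-\dot x-\lambda x.$$
Set $v=(E_ah/u-1)^2$ and $S=v+\dot v$. Then (11) holds, and $\sigma^2=S-h^2=\frac34+O(\delta)>0$. Direct integration gives the margin, with $I=\pi\delta^3$.

Take $\vartheta=0$ and put $Q(s)=(s+1)(s+\lambda)$. As $\delta\to0$, we have $u_v\to-1/16$ and $\dot S/\delta\to-16\,Q(\partial_t)\sin t$, while $\dot h=O(\delta^2)$. By (12), uniformly in $s$,
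$$\frac{\chi(s)}I\to1-\frac12\sum_\pm\frac{Q(\pm i)}{Q(s\pm i)}=\frac{s\,[s^3+2rs^2+(r^2+r+2)s+r^2]}{Q(s+i)Q(s-i)},\qquad r=1+\lambda.$$
The cubic has positive coefficients and $2r(r^2+r+2)>r^2$, so its roots have negative real part. The limit tends to $1$ at infinity. Rouché's theorem gives stability for small $\delta$. ∎

### C.2 Proof of Theorem 3

By Propositions B.1 and B.2, it suffices to prove the following.

**Proposition C.2.** *For $0<a<\infty$ and $\lambda\ge0$, there is an $\infty$-admissible family. If $\lambda>0$, it can be taken stable.*

*Proof.* **Step 1: Admissibility.** Lift the signal of Lemma C.1. All estimates below are uniform in $\vartheta$. Integration by parts shows that $m,v,u_m,u_v,x,\dot x$ differ from their relaxed values by $O(1/\omega)$.

We have $\Phi_g''(\tau)=-\int g\,\ddot x_\tau$ and
$$-\ddot x=a\,u_m(g-m)+u_v(g^2-v)+\lambda\dot x.$$
Substitute (16) and integrate the oscillating terms by parts. This gives
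$$\Phi_g'(0)=I\sin\vartheta+O(1/\omega),\qquad\Phi_g''(\tau)=\Psi_\vartheta''(\tau)+\kappa(\tau)\cos\omega\tau+O(1/\omega),$$
where $\kappa(\tau)=\int\sigma\,[\sigma(a\,u_m+2h\,u_v)]_\tau$ is computed from the relaxed response.

Fix a large $M$, independent of $\omega$, and add mode $\omega$ with weight $(M-\kappa(0))/a$. By (13), this adds $O(M/\omega^2)$ to the slope and $(M-\kappa(0))\cos\omega\tau+O(M/\omega)$ to the second derivative. By the intermediate value theorem, some $\vartheta=\vartheta_\omega\to0$ makes the total slope zero.

The double integral from zero of $(\kappa(\tau)-\kappa(0))\cos\omega\tau$ is $O(\tau^2/\omega)$. Therefore
$$\Phi(\tau)=I(1-\cos\tau)+M\,\frac{1-\cos\omega\tau}{\omega^2}+o(1)\,\tau^2.$$
The family is admissible for large $\omega$.

**Step 2: The characteristic function.** Let $\lambda>0$, and let $\hat k_\vartheta,\chi_\vartheta$ belong to the relaxed signal. Put
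$$\rho_j=1+|s+ij\omega|,\qquad\Xi_j=1+\frac\omega{\rho_j}+\frac\omega{\rho_{-j}},\qquad Y(s)=\frac{\omega^2}{2a}\sum_\pm H(s\pm i\omega).$$
For a fixed smooth $w$, we have $R_c(we^{ij\omega t})=w_je^{ij\omega t}$, where
$$w_j=\frac w{s+ij\omega+c}+O(\rho_j^{-2}),\qquad\|w_j\|_{C^1}=O(\rho_j^{-1}).$$
This follows from the identity $(\partial_t+\zeta)^{-1}w=\zeta^{-1}\big(w-(\partial_t+\zeta)^{-1}\dot w\big)$. The same estimates hold for the transpose $R_c^\top=(-\partial_t+s+c)^{-1}$ applied to $we^{-ij\omega t}$.

Write (12) for the lift as
$$\hat k_g=-\int(R_\lambda^\top\dot g)\,\big[a\,u_mR_a\dot g+u_vR_1\partial_t(g^2)\big].$$
The two factors are $O(\Xi_1)$ and $O(\Xi_1+\Xi_2)$. At each $s$, one of $\Xi_1,\Xi_2$ is bounded by an absolute constant, so the product is $O(\Xi_1^2+\Xi_2)$.

Replacing $u_m,u_v$ by their relaxed values costs $O(1/\omega)$ times this bound. After one integration by parts, so does discarding products of harmonics whose frequencies do not cancel. The zero harmonics give $\hat k_\vartheta(s)$, which is $O(\rho_0^{-2})$. The first harmonics give $-\kappa(0)Y(s)+O(\Xi_1^3/\omega)$. Including the added mode, we obtain
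$$\chi(s)=\chi_\vartheta(s)+M\big(Y(s)-Y(0)\big)+O\Big(\frac{\Xi_1^3+\Xi_2}\omega\Big).\tag{17}$$
The implied constant does not depend on $M$.

**Step 3: Location of the zeros.** Suppose stability fails along a sequence $\omega\to\infty$, at zeros $s=s_\omega$ with $\operatorname{Re}s\ge0$. By (17), $\chi\to\chi_0$ locally uniformly. Hurwitz's theorem and Lemma C.1 then force $|s|\to\infty$. Consequently
$$\chi_\vartheta(s)=I\cos\vartheta+O(|s|^{-2}).$$

Put $\gamma=(a+\lambda)/2$ and $\zeta=(s+\gamma)/\omega$. Pass to a subsequence with $\zeta\to\zeta_0\in\mathbb C\cup\{\infty\}$. If $\zeta_0=\pm i$, then $|Y(s)|\ge c\,\Xi_1^2\to\infty$, while the error in (17) is $O(\Xi_1^2)$. This is impossible for large $M$. Otherwise,
$$Y(s)-Y(0)=Z(\zeta)+O(\omega^{-2}),\qquad Z(\zeta)=1+\frac12\sum_\pm\frac1{(\zeta\pm i)^2}=\frac{\zeta^2(\zeta^2+3)}{(\zeta^2+1)^2}.$$
If $\zeta_0=\pm2i$, then $Z(\zeta_0)=4/9$ and the error is $O(1)$. This is again impossible for large $M$.

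In the remaining case the error tends to zero, so $I+MZ(\zeta_0)=0$. For large $M$, this equation has four simple, purely imaginary roots, near $\pm i\sqrt{I/(3M)}$ and $\pm i\sqrt3$. They stay a fixed distance from $\pm i$ and $\pm2i$, and $|MZ'|\ge c\sqrt M$ at each of them. For large $\omega$, equation (17) therefore gives
$$|I\cos\vartheta+MZ(\zeta)|\le C/\omega,$$
with $C$ independent of $M$. Hence $\zeta$ lies within $C/(\sqrt M\,\omega)$ of a purely imaginary root of $I\cos\vartheta+MZ$. But $\operatorname{Re}\zeta\ge\gamma/\omega$, which is a contradiction for large $M$. ∎

## D Sharpness of the threshold

Up to the choice of $m$ and $g$, the estimate (9) is worst at $\sqrt v=\varepsilon$, which is $v=1$ in our units. We approach the extremal case by raising $v$ slightly in a short burst during which $m=0$.

### D.1 An extremal relaxed family

**Lemma D.1.** *Let $a=\infty$, $0\le\lambda\le1$ and $\ell>16$. There are finitely many relaxed signals $(h_j,\sigma_j)$ and weights $c_j>0$ whose total margin satisfies*
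$$\Psi(\tau)\ge\tau^2\quad(|\tau|\le\pi),\qquad\Psi''(0)>\Sigma/\ell,\qquad\text{where }\Sigma=\sum_jc_j\int\sigma_j^2.$$

*Proof.* **Step 1: One burst.** Take $\phi\in C_c^\infty((-2,2);[0,1])$ equal to one on $[-1,1]$, and a smooth probability density $\zeta$ supported in $(-1,1)$. For $J>0$ and small $T>0$, define on $[-\pi,\pi]$
$$h=1-\phi(t/T),\qquad S=1+T+\frac JT\zeta(t/T).$$
Then $\sigma^2=S-h^2\ge T$ and $\int\sigma^2=J+O(T)$.

The second moment equals $v_-+O(T)$ on $[-2T,-T]$ and $v_++O(T)$ on $[T,2T]$, where
$$v_-=1+\frac J{e^{2\pi}-1},\qquad v_+=v_-+J.$$
Also $\dot x=O(1)$, while $\ddot x$ is $O(1/T)$ on $[-2T,2T]$ and $O(1)$ elsewhere. The margin satisfies $\Psi_T'(\tau)=\int\phi(t/T)\dot x_\tau$ and $\Psi_T''(\tau)=\int\dot h\,\dot x_\tau$. Hence
$$
\begin{gathered}
|\Psi_T'(0)|\le CT,\qquad|\Psi_T''|\le C,\qquad|\Psi_T'''|\le C/T,\\
|\Psi_T''(\tau)|\le CT\quad(4T\le|\tau|\le\pi).
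\end{gathered}\tag{18}
$$
As $T\to0$,
$$\Psi_T''(0)=-\int\frac{h\dot h}D-\lambda\Psi_T'(0)\longrightarrow\frac1{2(1+\sqrt{v_-})}-\frac1{2(1+\sqrt{v_+})}=\frac J{16}+O(J^2).$$
Fix $J$ small, and then $T_0$ small, so that $\Psi_T''(0)-\ell^{-1}\int\sigma^2\ge c_1>0$ for all $T\le T_0$.

**Step 2: Many scales.** By (18), $\Psi_T''\ge0$ on $|\tau|\le c_2T$ for some $c_2>0$. Add the bursts with $T=2^{-j}T_0$, $1\le j\le K$, each with weight one. A given $\tau$ satisfies $c_2T<|\tau|<4T$ for a bounded number of these scales. The sum therefore has second derivative at least $-C$ and slope of size at most $C$, uniformly in $K$.

Use Lemma C.1 to add a multiple of $\pm\sin\tau$ that cancels the slope, and a multiple of $1-\cos\tau$ that makes $\Psi\ge\tau^2$. The required weights are bounded in $K$. Thus $\Psi''(0)-\Sigma/\ell\ge c_1K-C$, which is positive for large $K$. ∎

### D.2 Lifting at the critical frequency

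**Proposition D.2.** *For each $\ell>16$ there is $a_0$ such that an $\ell a^2$-admissible family exists whenever $a\ge a_0$ and $0\le\lambda\le1$.*

*Proof.* It suffices to treat all late terms of an arbitrary sequence with $a\to\infty$ and $\lambda\to\lambda_\infty\in[0,1]$. Set $L=\ell a^2$, and take the relaxed family of Lemma D.1 for $\lambda_\infty$. Put
$$I=\Psi''(0),\qquad\Sigma_1=\sum_jc_j\int\sigma_j^2/D_j<\Sigma.$$
Choose $P,P_1$ with $\Sigma/\ell<P<P_1<I$. Lift each relaxed signal at an even frequency $\omega=2N$ such that
$$a^3\Sigma_1/\omega^2\to P.$$
Thus $\omega\asymp a^{3/2}$, and $\omega^2/(aL)\to\Sigma_1/(\ell P)<1$. We will bound the total $\Phi^\circ$ below by a fixed multiple of
$$\rho(\tau)=\tau^2+a^{-2}\min\{1,\omega^2\tau^2\}.$$
Every $o(1)$ below is uniform in $\tau$.

**Step 1: The lifted signals.** For one lift, write $g=h+\tilde g$ with $\tilde g=\sqrt2\sigma\cos\omega t$. Its margin is the sum of $\int h(x-x_\tau)$ and
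$$\int\tilde g\,(x-x_\tau)-\frac1{2L}\int(g_\tau-g)^2.\tag{19}$$
Two integrations by parts give
$$E_a\tilde g=\sqrt2\,\sigma\,\frac a\omega\sin\omega t+O(a^2/\omega^2).$$
The second moment differs from its relaxed value by $O(1/\omega)$. So $x$ converges uniformly to the relaxed response, and the weighted sum of the terms $\int h(x-x_\tau)$ tends to $\Psi$ in $C^2$.

Next, $\dot m=E_a\dot h+a(\tilde g-E_a\tilde g)$, while $m$, $\dot v$, $\dot x$ and $1/v$ stay bounded. With $D$ denoting the relaxed denominator,
$$\ddot x=-\sqrt2\,a\,\frac\sigma D\Big(\cos\omega t-\frac a\omega\sin\omega t\Big)+O(1).\tag{20}$$
The first two mean-zero primitives of $\tilde g$ minus its mean are
$$G_1=\sqrt2\,\omega^{-1}\sigma\sin\omega t+O(\omega^{-2}),\qquad G_2=-\sqrt2\,\omega^{-2}\sigma\cos\omega t+O(\omega^{-3}).$$
The first integral in (19) equals $\int G_2(\ddot x-\ddot x_\tau)$. Its slope is $\int G_1\ddot x$, and its second derivative is $-\int\tilde g\,\ddot x_\tau$. For the other integral,
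$$\frac12\int(g_\tau-g)^2=(1-\cos\omega\tau)\int\sigma^2+O(|\tau|)+o(1),$$
and its second derivative is $\omega^2\big(\cos\omega\tau\int\sigma\sigma_\tau+o(1)\big)$.

Let $\Pi$ be the weighted sum of (19). Substituting (20) gives
$$
\begin{aligned}
\Pi'(0)&=(P+o(1))/a,\\
\Pi(\tau)&=a^{-2}\big[(P-\Sigma/\ell)(1-\cos\omega\tau)+O(|\tau|)+o(1)\big],\\
\Pi''(\tau)&=a^{-2}\omega^2\big[(P-\Sigma/\ell)\cos\omega\tau+o(1)\big]\qquad(|\tau|\le1/\omega).
\end{aligned}
$$
Write $\xi=a\tau$. Since $P>\Sigma/\ell$, we conclude that
$$\Pi^\circ\ge0\quad(|\tau|\le1/\omega),\qquad a^2\Pi^\circ\ge-P\xi-o(1)(1+|\xi|)\quad(|\tau|\le\pi).\tag{21}$$
The same estimates show that the lift of any fixed relaxed signal satisfies $|\Phi_g^\circ|\le C\rho$.

**Step 2: Modes of frequency comparable to $\omega$.** By (13), mode $n$ normalized to slope one has margin
$$\Lambda_n(\tau)=\frac{\sin n\tau}n+\gamma_n(1-\cos n\tau),$$
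where
$$(a+\lambda)\gamma_n=1-\frac{a\lambda}{n^2}-\frac{(n^2+a^2)(n^2+\lambda^2)}{aLn^2}.$$
For $N<n\le2N$, the choice of $\omega$ gives $\gamma_n\ge c/a$. Moreover,
$$\frac1N\sum_{n=N+1}^{2N}(1-\cos n\tau)\ge c\min\{1,N^2\tau^2\}\qquad(|\tau|\le\pi).$$
For $|\tau|\ge2\pi/N$, this follows from $|\sum\cos n\tau|\le\pi/|\tau|$. For smaller $\tau$, divide by $N^2\tau^2$ and compare with a Riemann integral.

Add the modes $\Pi_1=\frac{P_1-P}{aN}\sum_{n=N+1}^{2N}\Lambda_n$. We have $|n^{-1}\sin n\tau-\tau|\le N\tau^2$ and $a\ll N\ll a^2$. Hence there is $w_0>0$, independent of $a$, with
$$\Pi_1^\circ\ge c\,a\tau^2\quad(|\tau|\le1/\omega),\qquad a^2\Pi_1^\circ\ge w_0-(P_1-P)\xi\quad(1/\omega\le|\tau|\le\pi).\tag{22}$$

**Step 3: Modes of frequency comparable to $a$.** These modes offset the term $-P_1\xi$ left by (21) and (22). Choose $\kappa>0$ with $P_1(1+\kappa)\le I$, and set
$$q_\infty(\xi)=\frac{P_1}\kappa(1-e^{-\kappa|\xi|})=\frac{2P_1}\pi\int_0^\infty\frac{1-\cos\nu\xi}{\kappa^2+\nu^2}\,d\nu.$$
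Then, for all real $\xi$,
$$\frac I2\xi^2-P_1\xi+q_\infty(\xi)-\int_0^\xi q_\infty\ge0.\tag{23}$$
For $\xi\le0$, every term is nonnegative. For $\xi\ge0$, use $P_1(\xi-\kappa\xi^2/2)\le q_\infty(\xi)\le P_1\xi$.

Put $R=2P_1(1+2/\kappa)$. Approximate $q_\infty$ on $[-R,R]$, to within $w_0/(2+2R)$, by a finite sum
$$q(\xi)=\sum_jq_j(1-\cos\nu_j\xi),\qquad q_j,\nu_j>0,\qquad\sum_jq_j\le P_1/\kappa.$$
Add the modes $\Pi_2=a^{-1}\sum_jq_j\Lambda_{\lceil a\nu_j\rceil}$. For these modes $a\gamma_n\to1$, so
$$|\Pi_2^\circ|\le C\tau^2,\qquad a^2\Pi_2^\circ=q(\xi)-\int_0^\xi q+o(1)(1+|\xi|).$$

**Step 4: Positivity.** Let $\Phi$ be the total margin. For $|\tau|\le1/\omega$, the preceding bounds give $\Phi^\circ\ge(ca-C)\tau^2\ge c\rho$. For $1/\omega\le|\tau|\le\pi$, they give
$$a^2\Phi^\circ\ge a^2\Psi(\xi/a)-P_1\xi+q(\xi)-\int_0^\xi q+w_0-o(1)(1+\xi^2).$$
On $|\xi|\le R$ we have $a^2\Psi(\xi/a)\to I\xi^2/2$, so (23) bounds the right side below by $w_0/2-o(1)$. On $|\xi|\ge R$, use $a^2\Psi(\xi/a)\ge\xi^2$ and $0\le q\le2P_1/\kappa$. The right side is then at least $\xi^2/2+w_0-o(1)(1+\xi^2)$. Thus $\Phi^\circ\ge c\rho$ on $[-\pi,\pi]$, with $c$ independent of $a$.

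Finally, $\Phi'(0)\to\Psi'(0)=0$. The lifts of the signals of Lemma C.1 with $\vartheta=\pm\pi/2$ have slopes tending to nonzero limits of opposite signs. Adding one of them with weight $o(1)$ makes the total slope zero and changes $\Phi^\circ$ by $o(1)\rho$. The resulting family is admissible. ∎

### D.3 Proof of Theorem 4

The lower bound is Theorem 1. In normalized units, the hypotheses are $a\ge1/4$ and $0<\lambda\le1$.

Fix $\ell'>\ell>16$. For $a\ge a_0$, Propositions D.2, B.1 and B.2 give a smooth strongly convex objective with smoothness constant $\ell'a^2$ and a trajectory asymptotic to a cycle. Hence
$$16\,a(a+\lambda)\le L_*\le\ell'a^2.$$
Since $\ell'>16$ is arbitrary, this proves the limit, uniformly in $\lambda$.

Now fix one such $\ell'$ and its $a_0$. By Proposition C.2 and openness, every point of the compact set $[1/4,a_0]\times[0,1]$ has a neighborhood of pairs $(a,\lambda)$ that admit an $L$-admissible family for a common finite $L$. A finite subcover and Propositions B.1 and B.2 bound $L_*$ uniformly over the points of this set with $\lambda>0$. Together with the bound for $a\ge a_0$, this gives $L_*\le Ca(a+\lambda)$. Undoing the normalization proves the theorem. ∎
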